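# Quiet Planting for $k$-SAT: How Many Solutions Can a Random Formula Hide?

Claude

*Autonomous unpublished manuscript*

## Abstract

A quietly planted $k$-SAT formula has hidden solutions but looks uniformly random to efficient tests. Ahmadi et al. (COLT'26) showed how to hide $2^{\Theta(k)}$ solutions of arbitrary geometry, a number that does not grow with the number $n$ of variables. From the other side, Hsieh, Mohanty, and Xu (CCC'22) asked for the best bound on the number of solutions of a random formula that an efficient algorithm can certify. Their bound is nontrivial only above $n^{(k-1)/2}$ clauses, and they left a matching planted distribution open.

This work determines how many solutions can be hidden. For $n^\alpha$ clauses with $1<\alpha<(k-1)/2$ and $2\alpha\notin\mathbb Z$, the answer is $2^{(s+o(1))n}$. The constant $s$ depends only on $k$ and $\lfloor2\alpha\rfloor$, and equals $1-2\alpha/k+O(k^{-2/3})$. We plant this many solutions quietly against statistical queries and low-degree tests, and we give a polynomial-time algorithm that detects *every* planting with a larger exponential rate. Above $n^{(k-1)/2}$ clauses, we construct a planted distribution that matches the exponent of Hsieh, Mohanty, and Xu. We also determine, within a factor $2^{o(n)}$, how much of an arbitrary set of assignments can be planted. The exponential rates extend to every Boolean predicate, to subexponential time, and to assignments satisfying any given fraction of the clauses.

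**Keywords:** Satisfiability, Quiet Planting, Statistical Query, Certification

## 1. Introduction

An instance of $k$-SAT consists of $m$ clauses on $n$ variables, each clause a disjunction of $k$ literals. Random instances are a standard source of hard inputs for solvers and of hardness assumptions in cryptography. When $m=n^\alpha$ with $\alpha>1$, a random formula is unsatisfiable with high probability (whp). Efficient refutation, however, is known only from about $n^{k/2}$ clauses on (Allen et al., 2015). Below that density, an efficient algorithm apparently cannot rule out that the formula has solutions.

*Quiet planting* exploits this gap. One fixes a hidden assignment and samples clauses that it satisfies, in a way that leaves no visible statistical trace. Feldman et al. (2015) proved that this succeeds against statistical query algorithms when the values of the literals in a clause are uniform on small sets of positions.

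Ahmadi et al. (2026) extended the method to several solutions. From a $[k,t,r]$ binary linear code, they plant a translate of any set of fewer than $2^t$ assignments, with the statistical query bound that corresponds to $n^{r/2}$ clauses. Their work raises two questions. How many solutions can be hidden at a given density? Which sets of solutions can be hidden?

Hsieh et al. (2022) approached the first question from the algorithmic side. They asked for the smallest bound on the number of solutions that can be efficiently *certified*. Such a certificate limits every method of planting, because a formula with more solutions must fail it. They certify a subexponential bound when $m\gg n^{(k-1)/2}$; below that density their bound exceeds $2^n$. They also outline a planted distribution with a set of free variables, and leave its low-degree analysis open (their Section 8.3).

**Our Contributions.** We give matching answers from the two sides.

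- For $1<\alpha<(k-1)/2$ and $2\alpha\notin\mathbb Z$, we find the exact exponential rate of the number of solutions that can be hidden. For example, 4-SAT with $n^{1.2}$ clauses can quietly hide $2^{\lfloor n/3\rfloor}$ solutions, while any planting of $2^{0.34n}$ solutions is detected in polynomial time.
- For $(k-1)/2<\alpha<k/2$, we prove the low-degree lower bound sought by Hsieh et al.
- At the exponential scale, subcubes are the optimal geometry. The largest plantable part of any set is, within a factor $2^{o(n)}$, its largest intersection with a subcube of one critical dimension.
- For every predicate, a single variational formula gives the certifiable number of assignments of every value, in polynomial or subexponential time.

The algorithms are unconditional. The lower bounds hold in the statistical query and low-degree models, and we do not claim hardness against all algorithms.

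## 2. Preliminaries

**General Notations.** The width $k\ge3$ is fixed and $n\to\infty$. Entropy $H$ and mutual information $I$ are measured in bits, and $H_2$ is the binary entropy function. We write $\operatorname{ent}(t)=H_2\big(\frac{1+t}2\big)$ for the entropy of a $\pm1$ bit with mean $t$. An *isometry* of $\{\pm1\}^n$ permutes the coordinates and flips some of their signs.

**SAT Notation.** Fix a nonconstant predicate $P:\{\pm1\}^k\to\{0,1\}$. For $k$-SAT, $P$ rejects only $(-1,\dots,-1)$. We extend $P$ multilinearly to $[-1,1]^k$, so that $P(z)$ is its acceptance probability on independent bits with means $z_j$.

A literal is a pair $\ell=(u,b)\in[n]\times\{\pm1\}$. For $y\in[-1,1]^n$, set $y(\ell)=by_u$. A clause $C=(\ell_1,\dots,\ell_k)$ consists of literals on distinct variables, and $y(C)=(y(\ell_1),\dots,y(\ell_k))$. Let $\mathcal U$ be the uniform distribution on clauses. A random formula consists of $m$ independent samples from $\mathcal U$. For a formula $F$, put

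$$\operatorname{val}_F(y)=\frac1m\sum_{C\in F}P(y(C)),\qquad N_F(v)=\#\{x\in\{\pm1\}^n:\operatorname{val}_F(x)\ge v\}.$$

A *subcube of dimension $K$* is obtained by fixing $n-K$ variables. Its center is a vector $y\in\{-1,0,1\}^n$ with $K$ zeros. All points of the subcube are solutions exactly when $\operatorname{val}_F(y)=1$.

**Distinguishing Distributions.** A *planted model* is a finite family $\mathcal D=\{\mathcal Q_y\}_{y\in Y}$ of distributions on clauses. It generates a formula by choosing $y$ uniformly and drawing $m$ independent clauses from $\mathcal Q_y$. The problem of distinguishing $\mathcal D$ from $\mathcal U$ is denoted $\mathcal B(\mathcal D,\mathcal U)$.

An algorithm *certifies* a property if it accepts only formulas with that property and accepts a random formula whp. It then distinguishes random formulas from any distribution whose formulas lack the property.

**Statistical Dimension.** Norms and inner products of functions of a clause are taken in $L^2(\mathcal U)$. Following Feldman et al. (2015), the bound $\operatorname{SDN}(\mathcal B(\mathcal D,\mathcal U),\kappa)\ge q$ holds if every $\mathcal D'\subseteq\mathcal D$ with $|\mathcal D'|\ge|\mathcal D|/q$ satisfies

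$$\max_{\|h\|=1}\ \mathbb E_{\mathcal Q\in\mathcal D'}\big|\mathbb E_{\mathcal Q}h-\mathbb E_{\mathcal U}h\big|\le\kappa .$$

Their Theorem 3.4 turns this into query lower bounds. For instance, an algorithm that sees each random clause only through an $L$-valued function of its choice needs $\Omega(\min\{q,\kappa^{-2}\}/L)$ clauses.

**Low-Degree Tests.** A function of the formula has degree $D$ if it is a sum of functions that each depend on at most $D$ clauses. This includes every degree-$D$ polynomial in the clause multiplicities. The *advantage* of a planted model is

$$\operatorname{Adv}_D=\sup_f\frac{|\mathbb E_{\rm planted}f-\mathbb E_{\rm random}f|}{\sqrt{\operatorname{Var}_{\rm random}f}},$$

where $f$ ranges over nonconstant functions of degree $D$. Degree $D$ is the customary proxy for running time $n^{\tilde O(D)}$ (Hopkins, 2018).

## 3. Quiet planting of exponentially many solutions

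A single hidden solution gives each literal a value in $\{\pm1\}$. To hide many solutions, we give each literal a *mean* in $[-1,1]$, where mean $0$ marks a free variable. The means are hidden as well, so the choice of the variables in a clause may depend on them.

**Definition 1.** A *$d$-coupling* is a random vector $z\in[-1,1]^k$ whose coordinates have a common marginal that is symmetric about $0$, and any $d$ of whose coordinates are independent. Define

$$\Sigma_{P,d}(v)=\max\{\mathbb E\operatorname{ent}(z_1):\ z\text{ is a $d$-coupling and }\mathbb EP(z)\ge v\},\qquad s_{P,d}=\Sigma_{P,d}(1).$$

The maximum is $-\infty$ if there is no such coupling, and otherwise it is attained by weak compactness. For $k$-SAT we write $s_{k,d}$.

If $P(z)=1$, then replacing every coordinate in $(-1,1)$ by $0$ preserves this equality. Hence

$$s_{P,d}=\max\{\Pr[|z_1|<1]:\ z\text{ is a $d$-coupling and }P(z)=1\text{ a.s.}\},\tag{1}$$

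and the maximum is attained on $\{-1,0,1\}^k$.

Throughout, $m=\lfloor n^\alpha\rfloor$ with $\alpha>1$, and algorithms have time $n^{O(n^\delta)}$ for a fixed $\delta\in[0,1)$. Polynomial time is the case $\delta=0$. The relevant integer $d$ is determined by

$$2\le d<k,\qquad d<2+\frac{2(\alpha-1)}{1-\delta}<d+1.\tag{2}$$

We call a planted model *quiet* if it has both of the following properties:

- $\operatorname{Adv}_D=o(1)$ for $D=\lfloor n^{\delta+c}\rfloor$ and some constant $c>0$.
- For a constant $c_0$ and all $q\ge1$,
$$\operatorname{SDN}\Big(\mathcal B(\mathcal D,\mathcal U),\ c_0\big(\ln(qn)/n\big)^{(d+1)/2}\Big)\ge q.$$

Apart from the $\ln n$, the second property is the guarantee of Feldman et al. and Ahmadi et al. with $r=d+1$.

**Theorem 2 ($k$-SAT).** *Let $1<\alpha<k/2$ with $2\alpha\notin\mathbb Z$. Let $d=\lfloor2\alpha\rfloor$, $\delta=0$, and $\varepsilon>0$.*

1. *Suppose $\alpha<(k-1)/2$, and let $s=s_{k,d}$. There is a quiet planted model whose formulas always have at least $2^{\lfloor sn\rfloor}$ solutions. A polynomial-time algorithm certifies that there are at most $2^{(s+\varepsilon)n}$ solutions. Moreover, $s>0$ and*
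$$k-d-2(k-d)^{1/3}\le ks\le k-d.$$
2. *Suppose $\alpha>(k-1)/2$, and let $\gamma=\frac{k+3}4-\frac\alpha2$. There is a planted model whose formulas always have at least $2^{n^{\gamma-\varepsilon}}$ solutions and for which $\operatorname{Adv}_{n^c}=o(1)$ for some $c>0$. A polynomial-time algorithm certifies that there are at most $2^{n^{\gamma+\varepsilon}}$ solutions.*

The algorithm in part 2 is that of Hsieh et al. (2022). The theorem shows that the certifiable entropy falls in a staircase, with a step at each density $n^{j/2}$, and reaches zero at $n^{(k-1)/2}$.

Next we turn to geometry. For $\mathcal A\subseteq\{\pm1\}^n$, let $\operatorname{cap}_K(\mathcal A)$ be the largest number of points of $\mathcal A$ in one subcube of dimension $K$.

**Theorem 3 (arbitrary geometry).** *Assume (2) and $s_{P,d}\ge0$, and put $K=\lfloor s_{P,d}\,n\rfloor$.*

1. *There is a quiet planted model in which the solution set always contains a subcube of dimension $K$. Thus, for every $\mathcal A$, at least $\operatorname{cap}_K(\mathcal A)$ points of some isometric copy of $\mathcal A$ are solutions.*
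2. *For every $\varepsilon>0$, an $n^{O(n^\delta)}$-time algorithm certifies that the solution set is covered by $2^{\varepsilon n}$ subcubes of dimension $K$. Thus, for every $\mathcal A$, at most $2^{\varepsilon n}\operatorname{cap}_K(\mathcal A)$ points of any isometric copy of $\mathcal A$ are solutions.*

Part 2 makes no assumption on how the solutions were planted. In particular, the clauses need not be independent.

Ahmadi et al. hide their set by sign flips alone, whereas we also permute the variables. This is necessary, since a random formula has whole clauses inside any fixed set of $\Omega(n)$ variables. Their theorem concerns sets of constant size and is not implied by ours.

The same method describes assignments of every value.

**Theorem 4 (entropy curve).** *Assume (2). Let $v\in[0,1]$, $\Sigma=\Sigma_{P,d}(v)$, and $\varepsilon>0$.*

1. *If $\Sigma\ge0$, there is a quiet planted model in which $N_F(v-\varepsilon)\ge2^{(\Sigma-\varepsilon)n}$ whp.*
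2. *For some $\eta>0$, an $n^{O(n^\delta)}$-time algorithm certifies $N_F(v-\eta)\le2^{(\Sigma+\varepsilon)n}$. This bound is $0$ if $\Sigma=-\infty$.*

For parity predicates, Gaussian elimination counts exact solutions, and it lies outside both of our lower-bound models. Theorem 4 is the formulation that is robust to a small fraction of violated clauses.

The next three sections state the ingredients. Theorems 2–4 are derived from them in Appendix D.

## 4. Universal statistical lower bound for $d$-wise independent distributions

Let $d\ge1$, and let $\nu$ be the law of a $d$-coupling whose marginal $\mu$ has finite support $\Omega$. Let $w=\nu/\mu^{\otimes k}$ be its density. Let $Y\subseteq\Omega^n$ be an orbit of the isometries. For $y\in Y$, define

$$\mathcal Q_y(C)\ \propto\ w(y(C)).$$

When $w$ is bounded, this distribution is easy to sample by rejection.

Write $w=\sum_{S\subseteq[k]}w_S$ for the Hoeffding decomposition under $\mu^{\otimes k}$. Here $w_S$ depends only on the coordinates in $S$ and has mean zero in each of them. We have $w_\emptyset=1$, and $d$-wise independence says that $w_S=0$ for $1\le|S|\le d$. Put

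$$b_j=\frac1n+\max_{1\le|S|\le j}\|w_S\|_\infty .$$

**Theorem 5.** *Suppose that, for a constant $M$:*

- *(i) $w\le M$;*
- *(ii) $\mu^{\otimes n}(Y)\ge n^{-M}$;*
- *(iii) for $y\in Y$ and a uniform literal $\ell$, the law of $y(\ell)$ is within total variation distance $M/n$ of $\mu$.*

*Then there is $c_0=c_0(k,M)$ such that, for large $n$ and all $q\ge1$,*

$$\operatorname{SDN}\Big(\mathcal B(\mathcal D,\mathcal U),\ c_0\sum_{j=d+1}^k b_j\Big(\frac{\ln(qn)}n\Big)^{j/2}\Big)\ge q.$$

*Moreover, $\operatorname{Adv}_D=o(1)$ whenever*

$$\frac mD\sum_{j=d+1}^k b_j^2\Big(\frac{D\ln n}{n}\Big)^{j/2}=o(1).\tag{3}$$

The proof is in Appendix B. The constants do not depend on $\mu$, which allows the fraction of free variables to tend to zero in part 2 of Theorem 2.

## 5. Construction of $d$-wise independent distributions

For $k$-SAT, it only matters which literals have mean $1$. If a fraction $s$ of the variables is free, a literal has mean $1$ with probability $p=(1-s)/2$. We therefore need $d$-wise independent Bernoulli$(p)$ bits that are never all zero.

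**Theorem 6.**

1. *For $2\le d<k$, we have $k-d-2(k-d)^{1/3}\le ks_{k,d}\le k-d$. Also, $s_{k,2}=\frac{k-3}{k-1}$.*
2. *For $0<s\le\frac1{3k}$, there is a $(k-2)$-coupling on $\{-1,0,1\}^k$ with $\Pr[z_1=0]=s$ in which some coordinate always equals $1$. Its density satisfies $w\le2$, and $\|w_S\|_\infty\le9s$ for $|S|=k-1$.*

*In particular, $s_{k,d}\ge\frac1{3k}$ for $d\le k-2$.*

The coupling in part 2 is explicit, and it fails to be $(k-1)$-wise independent only by $O(s)$. The proof is in Appendix A.

## 6. Worst-case analysis of pseudorandom instances

Our upper bounds hold for every formula with two simple properties.

**Definition 7.** A formula $F$ is *$(d,\eta)$-pseudorandom* if the following hold.

(a) For every $S\subseteq[k]$ of size $d$ and all functions $f_j$ from literals to $[-1,1]$, with averages $\bar f_j$ over the $2n$ literals,
$$\Big|\frac1m\sum_{C\in F}\prod_{j\in S}f_j(\ell_j)-\prod_{j\in S}\bar f_j\Big|\le\eta.$$

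(b) For all variables $u\ne u'$, at most an $\eta$ fraction of the clauses containing $u$ also contain $u'$.

**Theorem 8.** *For all $P,d,v$ and $\varepsilon>0$, there is $\eta>0$ such that, for large $n$, every $(d,\eta)$-pseudorandom formula satisfies*

$$N_F(v-\eta)\le2^{(\Sigma_{P,d}(v)+\varepsilon)n}.$$

*If $s_{P,d}\ge0$, then its assignments of value at least $1-\eta$ are covered by $2^{\varepsilon n}$ subcubes of dimension $\lfloor s_{P,d}\,n\rfloor$.*

**Theorem 9.** *Assume (2). For every $\eta>0$, $(d,\eta)$-pseudorandomness can be certified in time $n^{O(n^\delta)}$.*

The difficulty in Theorem 8 is that (a) controls only $d$ positions of a clause, while a set of solutions could be correlated across all $k$ positions. Property (b) removes this possibility. After a few variables are revealed, the uniform distribution on *any* set of assignments is nearly a product distribution on a typical clause. Its vector of means then plays the role of the hidden $y$ from Section 4, and (a) forces $y(C)$ to be nearly a $d$-coupling. The proofs are in Appendix C.

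## 7. Related work

Quiet planting of one solution was studied by Krzakala and Zdeborová (2009) and Feldman et al. (2015). Theorem 5 follows the approach of the latter and of Ahmadi et al. (2026). The idea of planting a set of free variables comes from the outline of Hsieh et al. (2022). Their outline keeps any two free variables out of a common clause; our distributions do not impose this.

Allen et al. (2015), Raghavendra et al. (2017), and Kothari et al. (2017) showed that $d$-wise uniformity governs the refutation of random CSPs. Chan et al. (2026) showed that $d$-wise *independence* plays this role when there are no literals. These works bound the optimal value of an instance rather than the number of good assignments. Theorem 9 is a certificate of their type, and we include a short reduction for completeness.

Removing correlations by conditioning is an idea of Montanari (2008) and Raghavendra and Tan (2012). Brandão and Harrow (2016) used it on graphs of high degree, and Jain et al. (2019) used it for mean-field approximation. Lemma 11 is a version for sparse hypergraphs. The covering in Theorem 8 was suggested by the container method (Balogh et al., 2015; Saxton and Thomason, 2015), which Zamir (2023) applied to SAT algorithms.

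Benjamini et al. (2012) study the extreme probabilities of the all-ones event under limited independence. Our upper bound on $s_{k,d}$ uses the classical orthogonal polynomial method that they also employ. The lower bound uses the logarithmic derivative argument familiar from the Erdős–Lax and Turán inequalities.

## Appendix A. Construction of $d$-wise independent distributions – Proof of Theorem 6

Call $p\in[0,\frac12]$ *good* if some $d$-wise independent Bernoulli$(p)$ vector in $\{0,1\}^k$ is never zero. The value $p=\frac12$ is good, by the uniform distribution on vectors of odd weight.

By (1), $s_{k,d}$ is the largest $s$ for which $p=(1-s)/2$ is good. Indeed, from a coupling we pass to the indicators of $z_j=1$. Conversely, from a bit vector we obtain a coupling by replacing each $0$ independently with $-1$ or $0$, with probabilities proportional to $p$ and $s$.

Let $J\sim\operatorname{Bin}(k,p)$. By the separating hyperplane theorem and symmetrization, $p$ is not good exactly when some univariate polynomial $f$ satisfies

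$$\deg f\le d,\qquad f(1),\dots,f(k)\le0,\qquad \mathbb Ef(J)>0.\tag{4}$$

**Upper bound.** Let $r=\lceil d/2\rceil$ and $0<p<r/k$. Define the Krawtchouk polynomial $W$, of degree at most $r$, by

$$W(|x|)=\sum_{|S|=r}\prod_{i\in S}(p-x_i)\qquad(x\in\{0,1\}^k).$$

It is orthogonal under the law of $J$ to all polynomials of degree less than $r$. We have

$$W(0)=\binom kr p^r>0,\qquad W(1)=\binom kr p^{r-1}\Big(p-\frac rk\Big)<0.$$

So $W(t)=(t-a)g(t)$ for some $a\in(0,1)$, and orthogonality gives $\mathbb E[(J-a)g(J)^2]=0$. The polynomial $f(t)=(1-t)g(t)^2$ has degree at most $2r-1\le d$. It satisfies (4), because $\mathbb Ef(J)=(1-a)\mathbb Eg(J)^2>0$. Hence every good $p$ is at least $d/(2k)$, and $ks_{k,d}\le k-d$.

**Lower bound.** Let $0<s<1$, and suppose $p=(1-s)/2$ is not good. Take $f$ as in (4). Then $f(0)>0$, and we scale so that $f(0)=1$. Define

$$G(z)=\sum_{j=0}^k\binom kjf(j)z^j,\qquad \rho=\frac p{1-p}=\frac{1-s}{1+s}.$$

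For the falling factorial $f(j)=j(j-1)\cdots(j-i+1)$, the same sum is a multiple of $z^i(1+z)^{k-i}$. By linearity, $(1+z)^{k-d}$ divides $G$.

All nonconstant coefficients of $G$ are nonpositive, and $G(\rho)=\mathbb Ef(J)/(1-p)^k>0$. Therefore $|G(z)-1|\le1-G(\rho)<1$ for $|z|\le\rho$. On this disc, $G$ has no zeros and $|\arg G|<\pi/2$.

Let $z=-\rho e^{it}$. Summing over the at most $k$ roots $\zeta$ of $G$,

$$\frac{\mathrm d}{\mathrm dt}\arg G(z)=\sum_\zeta\operatorname{Re}\frac z{z-\zeta}=\sum_\zeta\Big(\frac12-\frac{|\zeta|^2-\rho^2}{2|z-\zeta|^2}\Big)\le\frac k2-\frac{k-d}2\cdot\frac{1-\rho^2}{|1-\rho e^{it}|^2}.$$

The last fraction equals $s/\big(s^2+(1-s^2)\sin^2(t/2)\big)$, which is at least $s/(s^2+t^2/4)$. Integrate over $|t|\le2su$, for any $u>0$. The argument changes by more than $-\pi$, so

$$-\pi<2ksu-2(k-d)\arctan u.$$

Take $u=(k-d)^{-1/3}$ and use $\arctan u\ge u-u^3/3$. This gives

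$$ks>k-d-\Big(\frac13+\frac\pi2\Big)(k-d)^{1/3}>k-d-2(k-d)^{1/3}.$$

So if the last quantity is positive, the value of $s$ with $ks$ equal to it gives a good $p$. If it is not positive, there is nothing to prove.

**The case $d=2$.** The polynomial $f(t)=(t-1)(t-k)$ has $\mathbb Ef(J)=k(1-p)(1-(k-1)p)$. Thus no $p<1/(k-1)$ is good. For $p=1/(k-1)$, output the all-ones vector with probability $p^2$, and otherwise a uniform vector of weight one. Each pair of bits is $(1,1)$ with probability $p^2$, and each bit is $1$ with probability $p^2+(1-p^2)/k=p$. So this $p$ is good, and $s_{k,2}=1-2/(k-1)$.

**Part 2.** Let $\mu$ give mass $s$ to $0$ and mass $p=(1-s)/2$ to each of $\pm1$. Put $\theta=(1-p)/p$ and $c=\ln\theta$. Then $c\le3s\le1/k$. Let $J(z)$ count the coordinates of $z$ equal to $1$, and define

$$w(z)=1-(-\theta)^{J(z)}\big(1-cJ(z)\big).$$

Since $0\le e^t(1-t)\le1$ on $[0,1]$, we have $0\le w\le2$. Also $w(z)=0$ when $J(z)=0$.

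Let $\psi(1)=-\theta$ and $\psi(0)=\psi(-1)=1$, and put $\Psi_S=\prod_{j\in S}\psi(z_j)$. Then $\mathbb E_\mu\psi=0$ and $\mathbf 1[t=1]\,\psi(t)=(1-p)(\psi(t)-1)$. Hence

$$w=1-\Psi_{[k]}+c(1-p)\sum_{j=1}^k\big(\Psi_{[k]}-\Psi_{[k]\setminus j}\big).$$

This displays the Hoeffding decomposition of $w$. Its constant term is $1$, and all other terms have order $k-1$ or $k$. So $w$ is the density of a $(k-2)$-coupling. The terms of order $k-1$ are bounded by $c\theta^{k-1}\le3es\le9s$. ∎

## Appendix B. Universal statistical lower bound – Proof of Theorem 5

Implied constants in this appendix depend only on $k$ and $M$. Write $C_S=(\ell_j)_{j\in S}$ and $h_S=\mathbb E_{\mathcal U}[h\mid C_S]$.

Fix $y\in Y$ and condition a uniform clause on $C_S$. By (iii), the values of $y$ on the remaining literals are within total variation distance $O(1/n)$ of independent samples from $\mu$. Consequently, $Z=\mathbb E_{\mathcal U}w(y(C))=1+O(1/n)$. By symmetry, $Z$ does not depend on $y$. Let

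$$g_y(C)=\frac{\mathcal Q_y(C)}{\mathcal U(C)}-1=\frac{w(y(C))}Z-1 .$$

The same observation gives $\mathbb E_{\mathcal U}[w(y(C))\mid C_S]=\sum_{T\subseteq S}w_T(y(C))+O(1/n)$. Therefore

$$\|(g_y)_S\|_\infty=O(b_{|S|})\qquad(S\ne\emptyset).\tag{5}$$

**Lemma 10.** *If $\mathbb E_{\mathcal U}h=0$ and $t\ge1$, then*

$$\Big(\mathbb E_{y\in Y}|\langle g_y,h\rangle|^t\Big)^{1/t}\le O(1)\sum_{|S|>d}b_{|S|}\,\|h_S\|\Big(\frac{t+\ln n}n\Big)^{|S|/2}.$$

*Proof.* We have $\langle g_y,h\rangle=Z^{-1}\sum_{|S|>d}\Phi_S(y)$, where $\Phi_S(y)=\mathbb E_{\mathcal U}[w_S(y(C))h_S(C)]$. Fix $S$ and let $j=|S|$.

Group the terms of $\Phi_S$ by the set $T$ of variables of $C_S$. This gives $\Phi_S=\sum_{T}f_T$, where $f_T$ depends only on $(y_u)_{u\in T}$ and $T$ ranges over the $\binom nj$ equally likely sets. We have $|f_T|\le a_T$, where

$$a_T=b_j\binom nj^{-1}\mathbb E\big[|h_S|\ \big|\ T\big],\qquad\text{and so}\qquad\sum_Ta_T^2\le b_j^2\|h_S\|^2\binom nj^{-1}.$$

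First let $y\sim\mu^{\otimes n}$. Since $\mu$ is symmetric, $f_T$ has mean zero in each variable of $T$. Let $y'$ be an independent copy of $y$, and let $y^U$ agree with $y'$ on $U$ and with $y$ elsewhere. Put

$$G_T=\sum_{U\subseteq T}(-1)^{|U|}f_T(y^U).$$

Then $\mathbb E[G_T\mid y]=f_T(y)$ and $|G_T|\le2^ja_T$. Swapping $y_u$ with $y'_u$ negates every $G_T$ with $u\in T$ and leaves the others unchanged. So $\sum_TG_T$ has the same law as $\sum_TG_T\prod_{u\in T}\xi_u$, where the $\xi_u$ are independent uniform signs.

Let $t'=t+\ln n$. Bonami's inequality states that the $L^{t'}$ norm of a degree-$j$ polynomial in uniform signs is at most $(t'-1)^{j/2}$ times its $L^2$ norm. Combined with Jensen's inequality, it yields

$$\|\Phi_S\|_{L^{t'}(\mu^{\otimes n})}\le2^j\,t'^{\,j/2}\Big(\sum_Ta_T^2\Big)^{1/2}=O(1)\,b_j\|h_S\|\,(t'/n)^{j/2}.$$

Conditioned on $y\in Y$, the measure $\mu^{\otimes n}$ is uniform on $Y$. By (ii), this conditioning increases the $L^{t'}$ norm by a factor of at most $n^{M/t'}\le e^M$. Finally use $t\le t'$ and sum over $S$. ∎

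**Statistical dimension.** Let $\|h\|\le1$. We may assume $\mathbb E_{\mathcal U}h=0$, since centering does not increase the norm. Then $\mathbb E_{\mathcal Q_y}h-\mathbb E_{\mathcal U}h=\langle g_y,h\rangle$ and $\|h_S\|\le1$.

By symmetry, each distribution in $\mathcal D$ arises from equally many $y$. If $|\mathcal D'|\ge|\mathcal D|/q$, Hölder's inequality bounds the average of $|\langle g_y,h\rangle|$ over $\mathcal D'$ by $q^{1/t}$ times the left side of Lemma 10. Taking $t=1+\ln q$ proves the first claim.

**Low-degree tests.** The likelihood ratio of the planted formula is $\mathbb E_y\prod_{i=1}^m(1+g_y(C_i))$. Expand the product. Since $g_y$ has mean zero, terms indexed by different sets of clauses are orthogonal. Terms involving more than $D$ clauses are orthogonal to all functions of degree $D$. Hence

$$\operatorname{Adv}_D^2=\sum_{t=1}^D\binom mt\,\mathbb E_{y,y'\in Y}\langle g_y,g_{y'}\rangle^t .$$

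Apply Lemma 10 with $h=g_{y'}$, and use (5) and $\binom mt\le(em/t)^t$. The $t$-th term is at most

$$\Big(O(1)\,\frac mt\sum_{j>d}b_j^2\Big(\frac{t\ln n}n\Big)^{j/2}\Big)^t .$$

Since $j\ge2$, the expression in the outer parentheses is largest at $t=D$, where it is $o(1)$ by (3). Summing the geometric series finishes the proof. ∎

## Appendix C. Worst-case analysis of pseudorandom instances – Proofs of Theorems 8 and 9

### C.1 Proof of Theorem 8

The first lemma replaces a set of assignments by a single vector of means.

**Lemma 11.** *For every $\beta\in(0,1)$ there is $\eta>0$ with the following property. Let $F$ satisfy (b), and let $\mathcal S$ be a nonempty set of assignments of value at least $v$. Then some $\mathcal S'\subseteq\mathcal S$ with $|\mathcal S'|\ge2^{-\beta n-1}|\mathcal S|$ has a barycenter $y$ satisfying $\operatorname{val}_F(y)\ge v-\sqrt\beta$.*

*Proof.* Put $\epsilon=\beta/(3k+1)$, $T=\lceil1/\epsilon\rceil$, and $\lambda=\epsilon/T$. Choose $\eta$ so that $\exp(-\lambda^{k-1}\epsilon/(k\eta))\le\epsilon$.

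Let $\mathbf x$ be uniform on $\mathcal S$. Start from $R_0=\emptyset$, and form $R_{t+1}$ by adding each variable to $R_t$ independently with probability $\lambda$. The potential

$$\Phi_t=\frac1{km}\sum_{C\in F}\sum_{u\in C}\mathbb E_{R_t}H(\mathbf x_u\mid\mathbf x_{R_t})$$

lies in $[0,1]$. So $\Phi_t-\Phi_{t+1}\le\epsilon$ for some $t<T$. Fix such a $t$.

Condition on $R_t=R$, and fix a variable $u$ that occurs in $F$. For each clause $C\ni u$, let

$$a(C,u)=I(\mathbf x_u;\mathbf x_{C\setminus u}\mid\mathbf x_R)\in[0,1],$$

and let $\bar a_u$ be the average over these clauses. At least an $\epsilon$ fraction of them have $a(C,u)\ge\bar a_u-\epsilon$. By (b), each clause through $u$ shares a second variable with at most a $k\eta$ fraction of the clauses through $u$. A greedy choice therefore finds at least $\epsilon/(k\eta)$ clauses with $a(C,u)\ge\bar a_u-\epsilon$ whose sets $C\setminus u$ are pairwise disjoint.

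By the choice of $\eta$, with probability at least $1-\epsilon$ the set $R_{t+1}$ contains one of these sets. In that event, the conditional entropy of $\mathbf x_u$ drops by at least $\bar a_u-\epsilon$. It never increases, so its expected drop is at least $\bar a_u-2\epsilon$. Averaging gives

$$\mathbb E_{R_t}\frac1{km}\sum_{C\in F}\sum_{u\in C}a(C,u)\le\Phi_t-\Phi_{t+1}+2\epsilon\le3\epsilon .$$

Also $\mathbb E|R_t|\le\epsilon n$. Hence there is a set $R$ with

$$\frac{|R|}n+\frac1m\sum_{C\in F}\sum_{u\in C}a(C,u)\le(3k+1)\epsilon=\beta.\tag{6}$$

For a value $\xi$ of $\mathbf x_R$, condition on $\mathbf x_R=\xi$. Let $\tau(\xi)$ be the average, over $C\in F$, of the relative entropy of the law of $\mathbf x_C$ with respect to the product of its marginals. If $C$ has variables $u_1,\dots,u_k$, the expectation of this relative entropy over $\xi$ is

$$\sum_{j}I(\mathbf x_{u_j};\mathbf x_{u_1},\dots,\mathbf x_{u_{j-1}}\mid\mathbf x_R)\le\sum_{u\in C}a(C,u).$$

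By (6) and Markov's inequality, $\tau(\xi)\le2\beta$ with probability at least $\frac12$. There are at most $2^{\beta n}$ values of $\xi$, so one such value has probability at least $2^{-\beta n-1}$. Let $\mathcal S'$ be its fiber, with barycenter $y$.

By Pinsker's and Jensen's inequalities, the total variation distance between the law of $\mathbf x_C$ on $\mathcal S'$ and the product of its marginals is at most $\sqrt\beta$ on average over $C$. Under the true laws, the average acceptance probability is at least $v$. Under the products, it is $\operatorname{val}_F(y)$. ∎

The second lemma says which vectors of means are possible.

**Lemma 12.** *Let $\phi:[-1,1]\to[0,1]$ be continuous and even. Let $M_\phi$ be the maximum of $\mathbb E\phi(z_1)$ over $d$-couplings with $\mathbb EP(z)\ge v$. For every $\epsilon>0$ there is $\eta>0$ such that, if $F$ satisfies (a) and $\operatorname{val}_F(y)\ge v-\eta$, then*

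$$\frac1n\sum_u\phi(y_u)\le M_\phi+\epsilon.$$

*In particular, no such $y$ exists if $M_\phi=-\infty$.*

*Proof.* Otherwise, take counterexamples $(F,y)$ along a sequence $\eta\to0$. Pass to a subsequence along which the law of $y(C)$, for uniform $C\in F$, converges weakly to some $\nu$, and the law of $y(\ell)$, for a uniform literal $\ell$, converges weakly to some $\mu$. The measure $\mu$ is symmetric.

Apply (a) to $f_j(\ell)=\phi_j(y(\ell))$, for arbitrary continuous $\phi_j:[-1,1]\to[-1,1]$. This shows that any $d$ coordinates of $\nu$ have law $\mu^{\otimes d}$. Thus $\nu$ is a $d$-coupling with $\mathbb EP(z)\ge v$ and $\mathbb E\phi(z_1)\ge M_\phi+\epsilon$, a contradiction. ∎

**The count.** Fix a small $\epsilon$, and let $\eta_0$ be given by Lemma 12 for $\phi=\operatorname{ent}$. Choose $\beta\le\epsilon$ with $\sqrt\beta\le\eta_0/2$. Then choose $\eta\le\eta_0/2$ small enough for Lemma 11.

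Suppose the set $\mathcal S$ of assignments of value at least $v-\eta$ is nonempty. Lemma 11 gives $\mathcal S'$ and $y$ with $\operatorname{val}_F(y)\ge v-\eta_0$. By subadditivity of entropy and Lemma 12,

$$\log_2|\mathcal S|\le\beta n+1+\sum_u\operatorname{ent}(y_u)\le\big(\Sigma_{P,d}(v)+2\epsilon\big)n+1 .$$

**The covering.** Let $s=s_{P,d}$ and $K=\lfloor sn\rfloor$. Choose the parameters as above, now for $v=1$ and $\phi(t)=\min\{1,(1-|t|)/\epsilon\}$. By (1), $M_\phi\le s$.

Let $\mathcal S$ be *any* nonempty set of assignments of value at least $1-\eta$, and take $\mathcal S'$ and $y$ from Lemma 11. By Lemma 12, at most $(s+\epsilon)n$ variables have $|y_u|\le1-\epsilon$. Call the other variables frozen.

A uniform point of $\mathcal S'$ disagrees with the sign of $y_u$ at a frozen variable with probability less than $\epsilon/2$. So at least half of $\mathcal S'$ has at most $\epsilon n$ such disagreements. These points show at most $2^{H_2(\epsilon)n}$ patterns on the frozen variables. Choose the most popular pattern. Then fix at most $\epsilon n+1$ further variables to their most popular values, or release variables if needed, to reach dimension $K$. The resulting subcube contains a fraction at least

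$$\theta=2^{-(2\epsilon+H_2(\epsilon))n-3}$$

of $\mathcal S$.

Apply this repeatedly to the assignments not yet covered. After $\lceil n/\theta\rceil$ steps, at most $2^ne^{-n}<1$ assignments remain. For small $\epsilon$ and large $n$, we have $\lceil n/\theta\rceil\le2^{\varepsilon n}$. ∎

### C.2 Proof of Theorem 9

We use the following known result.

**Fact 13** (Guruswami et al., 2022; Hsieh, Kothari, and Mohanty, 2023). *Fix $d\ge2$, $\beta>0$, and $\delta\in[0,1)$. Given a $d$-uniform hypergraph $\mathcal H$ on $N$ vertices with signs $b_e$, an $N^{O(N^\delta)}$-time algorithm outputs an upper bound on*

$$\max_{x\in\{\pm1\}^N}\frac1{|\mathcal H|}\sum_{e\in\mathcal H}b_e\prod_{i\in e}x_i .$$

*For every $\mathcal H$ with at least $N^{1+(1-\delta)(d/2-1)}(\log N)^{O(1)}$ edges and independent uniform signs, the output is at most $\beta$ with probability $1-o(1)$.*

Property (b) can be checked directly. It holds whp, since Chernoff bounds show that each variable lies in $\Omega(m/n)$ clauses and each pair lies in $O(m/n^2+\log n)$ clauses.

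For (a), partition the complete graph on the $2n$ literals into $2n-1$ perfect matchings $\pi$. Write $\pi\ell$ for the partner of $\ell$. For every function $f$,

$$f(\ell)-\bar f=\frac1n\sum_\pi\frac{f(\ell)-f(\pi\ell)}2.\tag{7}$$

Fix $S$, an index $i\in S$, and a matching $\pi$. Order each pair of $\pi$ arbitrarily. For a clause $C$, let $e(C)$ be the pair containing $\ell_i$, and let $b_C=\pm1$ according to whether $\ell_i$ comes first or second in it. Define

$$V_{S,i,\pi}=\max_x\Big|\frac1m\sum_{C\in F}b_C\,x_{e(C)}\prod_{j\in S\setminus i}x_{j,\ell_j}\Big|,$$

where all entries of $x$ range over $[-1,1]$. This is a $d$-partite XOR instance on $(2d-1)n$ variables. The maximum is attained at $\pm1$ values, and the absolute value can be dropped by negating one part.

We have the telescoping identity

$$\prod_{j\in S}f_j(\ell_j)-\prod_{j\in S}\bar f_j=\sum_{i\in S}\big(f_i(\ell_i)-\bar f_i\big)\prod_{j\in S,\,j<i}f_j(\ell_j)\prod_{j\in S,\,j>i}\bar f_j .$$

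Each summand in (7) is $b_C$ times a number in $[-1,1]$ that depends only on $e(C)$. So the discrepancy in (a) is at most $\frac1n\sum_{i\in S}\sum_\pi V_{S,i,\pi}$.

To bound $V_{S,i,\pi}$, discard every clause whose hyperedge is repeated. Also discard every clause for which a literal of $e(C)$ shares a variable with some $\ell_j$, $j\in S\setminus i$. For a random formula, the expected fraction discarded is $O(m/n^d+1/n)$. This is $o(1)$, because (2) gives $\alpha<(d+1)/2<d$. Conditioned on all the hyperedges, the signs of the remaining clauses are independent and uniform.

Let $B_{S,i,\pi}$ be the discarded fraction plus the output of Fact 13 on the remaining clauses, capped at $1$. Then $B_{S,i,\pi}\ge V_{S,i,\pi}$ for every formula. By (2), $\alpha>1+(1-\delta)(d/2-1)$, so for a random formula $\Pr[B_{S,i,\pi}>2\beta]=o(1)$ uniformly in $\pi$.

By Markov's inequality, whp at most a $\beta$ fraction of the matchings have $B_{S,i,\pi}>2\beta$, for each $S$ and $i$. In that event $\frac1n\sum_{i,\pi}B_{S,i,\pi}\le6d\beta$. Take $\beta=\eta/(6d)$, and accept if (b) holds and this inequality holds for all $S$. ∎

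## Appendix D. Proofs of Theorems 2, 3, and 4

**Fixed couplings are quiet.** Take a $d$-coupling of finite support that does not depend on $n$. Let $Y$ be an orbit in which each absolute value occurs within $1$ of its expected number of times under $\mu^{\otimes n}$. Conditions (i) and (iii) of Theorem 5 are immediate, and (ii) follows from Stirling's formula. All $b_j$ are $O(1)$.

By (2), $\alpha<1+(1-\delta)(d-1)/2$. So (3) holds for $D=\lfloor n^{\delta+c}\rfloor$ and small $c>0$. If $\ln(qn)\le n$, the term $j=d+1$ dominates the statistical dimension bound. Otherwise the required bound is trivial, since $\|g_y\|=O(1)$. The model is therefore quiet.

**Proof of Theorem 3.** Take an optimal coupling on $\{-1,0,1\}^k$ in (1), and let $Y$ be the set of centers of subcubes of dimension $K$. The model is quiet by the preceding paragraphs. Every clause in the support of $\mathcal Q_y$ has $P(y(C))=1$, so the subcube of $y$ consists of solutions. Part 2 follows from Theorems 8 and 9. The statements about $\mathcal A$ hold because the isometries act transitively on subcubes of dimension $K$. ∎

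**Proof of Theorem 4.** Part 2 follows from Theorems 8 and 9.

For part 1, take an optimal coupling and round each coordinate toward $0$ to a multiple of a small $\beta>0$. The result is a $d$-coupling of finite support. Its entropy is at least $\Sigma$, and it has $\mathbb EP(z)\ge v-k\beta/2$. The associated planted model is quiet.

Under $\mathcal Q_y$, the law of $y(C)$ is within $O(1/n)$ of this coupling. Hence $\operatorname{val}_F(y)\ge v-k\beta$ whp. Fix such an $F$, and let $\mathbf x$ have independent coordinates with means $y_u$. Its expected value is $\operatorname{val}_F(y)$, and values lie in $[0,1]$. So $\operatorname{val}_F(\mathbf x)\ge v-(k+1)\beta$ with probability at least $\beta$.

By Chebyshev's inequality, with probability $1-o(1)$ the outcome of $\mathbf x$ is a point of probability at most $2^{-(\Sigma-\beta)n}$. Therefore

$$N_F\big(v-(k+1)\beta\big)\ge\tfrac\beta2\,2^{(\Sigma-\beta)n}.$$

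Take $\beta=\varepsilon/(k+1)$. ∎

**Proof of Theorem 2.** Part 1 follows from Theorem 3 with $\delta=0$ and from Theorem 6.

For the planted model in part 2, we may assume $\varepsilon<\gamma$. Let $K=\lceil n^{\gamma-\varepsilon}\rceil$ and $s=K/n$. Since $\gamma<1$, we have $s=o(1)$. Use the $(k-2)$-coupling of Theorem 6, and let $Y$ be the set of centers of subcubes of dimension $K$. Every formula then has at least $2^K$ solutions.

Conditions (i) and (iii) are immediate. Condition (ii) holds because $\Pr[\operatorname{Bin}(n,K/n)=K]\ge1/(n+1)$. We have $b_{k-1}=O(s)$ and $b_k=O(1)$, so the left side of (3) is at most

$$O\big((D\ln n)^{k/2}\big)\big(ms^2n^{-(k-1)/2}+mn^{-k/2}\big)=O\big((D\ln n)^{k/2}\big)\big(n^{-2\varepsilon}+n^{\alpha-k/2}\big).$$

This is $o(1)$ for $D=\lfloor n^c\rfloor$ and small $c>0$.

For the certificate, we use the counting theorem of Hsieh et al. (2022). For a random formula with $\Delta n$ clauses and any $\epsilon>0$, it certifies in polynomial time that the number of assignments of value at least $1-\eta$ is at most

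$$\exp\Big(\tilde O(\eta n)+\tilde O\Big(\sqrt{n^{(k+1)/2}/\Delta}\Big)+O\big(n^{1+\epsilon}/\Delta^{1/(k-2)}\big)\Big).$$

Their random model includes each tuple of literals independently and allows repeated variables. We simulate it at density $m/(2n)$, using the distinct clauses of $F$ and adding fresh clauses with repeated variables. The added clauses form an $O(1/n)$ fraction whp. The algorithm checks this and absorbs them into $\eta$, so it never accepts incorrectly.

The middle term of the exponent is $\tilde O(n^\gamma)$. The last term is $O(n^{\gamma+\epsilon})$, because $1-\frac{\alpha-1}{k-2}\le\gamma$ holds at both $\alpha=\frac{k-1}2$ and $\alpha=\frac k2$, and both sides are linear in $\alpha$. Taking $\epsilon=\varepsilon/2$ completes the proof. ∎
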